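\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Proof}{\medskip\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Real rational curves in the classical flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A system of real equations usually has far fewer real solutions than
complex ones. Fulton~\cite[\S 7.2]{Fu} asked how many solutions to a
problem of enumerative geometry can be real. As in~\cite{S1}, a problem is
{\em fully real} if some general real choice of its conditions makes every
solution real. We take up this question for the problems solved by the
small quantum cohomology of a flag manifold $X=G/P$. These count maps
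$\PP^1\to X$ of a given degree which send fixed points of $\PP^1$ into
Schubert varieties.

Most of what is known concerns degree zero, which is the classical Schubert
calculus. Vakil~\cite{Va} showed that it is fully real on Grassmannians.
Mukhin, Tarasov, and Varchenko~\cite{MTV} found explicit real instances,
and Purbhoo~\cite{Pu} extended their theorem to maximal orthogonal
Grassmannians. Sottile~\cite{S3} treated problems given by Schubert
divisors on flag manifolds of type $A$, and found that the same method can
produce no real solutions at all on the Lagrangian Grassmannian. In
positive degree, the one general result known to us is Sottile's
theorem~\cite{S2} that problems given by Schubert divisors on a Grassmannian
are fully real. Its proof uses the Pl\"ucker embedding of a compactified
space of maps.

We prove the following, in every degree and for every parabolic subgroup
$P$.
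\smallskip

{\em Let $G$ be a split real group of type $A$, $B$, $C$, or $D$. Any
problem of rational curves in $G/P$ given by two arbitrary Schubert
varieties and any number of Schubert divisors is fully real. In type $A$,
the divisors may be replaced by special Schubert varieties of any
codimension. In each case, the cyclic order of the marked points on
$\RR\PP^1$ may be prescribed.}
\smallskip

The method is to place the two arbitrary conditions at $0$ and $\infty$,
and to seek positions for the others which work for all choices of those
two at once. This stronger property is closed under the quantum product.
To see this, we pull two sets of conditions apart, with a one-parameter
subgroup in $X$ and with a node in $\PP^1$. We are left with problems on
three points. For a divisor these ask for a single real translate meeting
many torus-invariant curves in real points. In types $B$, $C$, and $D$ some
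of these curves are conics, and we construct the translate explicitly.

Several of these ideas are borrowed. The use of a multiplicity free Pieri
formula to force reality, followed by a small real deformation, is
from~\cite{S1}. Imposing conditions one at a time along a one-parameter
subgroup is the method of~\cite{S2,S3}. Lemma~\ref{lem:match} is a local
form of the degeneration of the diagonal of $X$ to products of opposite
Schubert varieties (see~\cite{Br}), and Lemma~\ref{lem:smooth} is the
gluing behind the splitting axiom of~\cite{KM}. The reduction to invariant
curves follows the proof of the quantum Chevalley formula by Fulton and
Woodward~\cite{FW}.

Sections 2 and 3 contain our definitions, and Section 4 proves the product
theorem for any split group. Section 5 applies it in type $A$. Section 6
gives a criterion for divisors, which Section 7 translates into linear
algebra. We verify it for symplectic groups in Section 8 and for orthogonal
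groups in Section 9. We make no claim about problems with three or more
arbitrary conditions. For exceptional groups we treat only the divisors of
minuscule weights.

\section{Quantum Schubert problems}

\subsection{Conventions}
Let $G$ be a connected semisimple group which is split over $\RR$. Fix
opposite real Borel subgroups $B$ and $B^-$ meeting in a split maximal
torus $T$, and a parabolic subgroup $P\supset B$. Set $X=G/P$. Varieties
are complex and defined over $\RR$, and their real points carry the
classical topology.

We index the $T$-fixed points of $X$ by minimal coset representatives $w$
in the Weyl group. The cell $C_w=Bw$ has dimension $\ell(w)$ and the cell
$C^w=B^-w$ has codimension $\ell(w)$. Let $X_w$ and $X^w$ be their
closures, and $\sigma^w$ the class of $X^w$. A {\em Schubert variety}
$\Omega$ is one of the $X^w$, and $\Omega^\circ$ is its open cell. Each
$X_w$ is a real translate of a Schubert variety. We write $*$ for the small
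quantum product.

\subsection{Problems and instances}\label{sec:problems}
For $d\in H_2(X,\mathbb{Z})$, let $M_d$ be the space of maps
$f:\PP^1\to X$ of degree $d$. Since $TX$ is globally generated, $M_d$ is
smooth of dimension $\dim X+\int_d c_1(X)$, with tangent space
$H^0(\PP^1,f^*TX)$ at $f$.

A {\em quantum Schubert problem} is a degree $d$ together with Schubert
varieties $\Omega_1,\dots,\Omega_m$, $m\geq 3$, whose codimensions sum to
$\dim M_d$. An {\em instance} is a choice of distinct points
$s_i\in\PP^1$ and of elements $g_i\in G$. Its {\em solutions} are those
$f\in M_d$ with $f(s_i)\in g_i\Omega_i$ for all $i$. A solution is
{\em regular} if each $f(s_i)$ lies in $g_i\Omega_i^\circ$ and evaluation
gives an isomorphism
$$
H^0(\PP^1,f^*TX)\ \longrightarrow\
\bigoplus_{i=1}^m T_{f(s_i)}X\,/\,T_{f(s_i)}(g_i\Omega_i^\circ).
$$

We use the enumerative meaning of the quantum product
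(\cite[\S 10]{FP}, together with Kleiman's Theorem~\cite{Kl}).

\subsection{Proposition}\label{prop:count}
{\em For instances in a dense Zariski open set, every solution is regular,
and the number of solutions is the coefficient $N$ of $q^d[\mathrm{pt}]$ in
$[\Omega_1]*\cdots*[\Omega_m]$. If $[\Omega_m]=[X_v]$, then $N$ is also the
coefficient of $q^d\sigma^v$ in $[\Omega_1]*\cdots*[\Omega_{m-1}]$.}
\medskip

The problem is {\em fully real} if there is a nonempty open set of real
instances having exactly $N$ solutions, all real and regular.

\subsection{Lemma}\label{lem:enough}
{\em If some real instance has at least $N$ real regular solutions, then
the problem is fully real, and this is witnessed arbitrarily near that
instance.}

\Proof
By the implicit function theorem, all nearby real instances have at least
$N$ real regular solutions. The variety of instances is smooth and
irreducible, so these nearby instances are Zariski dense in it. Hence some
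of them lie in the open set of Proposition~\ref{prop:count}.
\QED

\section{Uniformly real configurations}

\subsection{Configurations}
A {\em configuration} $\cS$ is a nonempty finite list of conditions
$f(s_i)\in g_i\Omega_i$, where the $s_i$ are distinct nonzero real numbers
and $g_i\in G(\RR)$. Define integers $N_u^{v,d}(\cS)$ by
$$
\sigma^u*[\Omega_1]*\cdots*[\Omega_m]\ =\
\sum_{v,d} N_u^{v,d}(\cS)\,q^d\sigma^v .
$$
Only finitely many are nonzero. Let $\cS(u,v,d)$ denote the conditions of
$\cS$ on $f\in M_d$, together with
$$
f(0)\in X^u\qquad\mbox{and}\qquad f(\infty)\in X_v .
$$
When $N_u^{v,d}(\cS)\neq 0$, this is a real instance of a quantum Schubert
problem with $N_u^{v,d}(\cS)$ solutions.

We say $\cS$ is {\em uniformly real} if every such $\cS(u,v,d)$ has at
least $N_u^{v,d}(\cS)$ real regular solutions. A Schubert variety $\Omega$
is {\em uniformly real} if the single condition $f(1)\in g\Omega$ is a
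uniformly real configuration for some $g\in G(\RR)$. Rescaling $\PP^1$, we
may replace the point $1$ by any nonzero real number.

\subsection{Lemma}\label{lem:general}
{\em Let $\Omega$ be a Schubert variety. For $g$ in a dense Zariski open
subset of $G$, every instance
$$
f(0)\in X^u,\qquad f(1)\in g\Omega,\qquad f(\infty)\in X_v
$$
of a quantum Schubert problem satisfies the conclusion of
Proposition~\ref{prop:count}.}

\Proof
As $c_1(X)$ is ample, there are finitely many $(u,v,d)$ to consider. Fix
one. Any three points of $\PP^1$ may be moved to $0,1,\infty$, so the
conclusion holds for $g_0X^u$, $g_1\Omega$, $g_\infty X_v$ when
$(g_0,g_1,g_\infty)$ lies in a dense open subset of $G^3$. Since $B^-B$ is
dense in $G$, the map
$$
G\times B^-\times B\times G\ \longrightarrow\ G^3,\qquad
(h,b^-,b,g)\ \longmapsto\ (hb^-,\,hg,\,hb)
$$
is dominant. The instance given by $(hb^-,hg,hb)$ is the translate by $h$
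of the instance in the statement.
\QED

\section{Products of configurations}

Fix a one-parameter subgroup $\lambda$ of $T$ which pairs positively with
every positive root. Given configurations $\cS'$ and $\cS''$ and positive
numbers $t$ and $\epsilon$, let $\cS_{t,\epsilon}$ consist of the
conditions of $\cS''$, together with the condition
$$
f(\epsilon s)\ \in\ \lambda(t)\,g\,\Omega
$$
for each condition $f(s)\in g\Omega$ of $\cS'$. This is a configuration
when $\epsilon$ is small.

\subsection{Theorem}\label{thm:product}
{\em Suppose $\cS'$ and $\cS''$ are uniformly real. If $t$ is sufficiently
small, and $\epsilon$ is sufficiently small depending on $t$, then
$\cS_{t,\epsilon}$ is uniformly real.}
\medskip

The proof has two steps. Let $f'$ and $f''$ be real regular solutions of
$\cS'(u,w,d')$ and $\cS''(w,v,d'')$. We first move these curves until they
meet, and then smooth their union.

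Let $Y'\subset M_{d'}$ be defined by the conditions of $\cS'$ and by
$f(0)\in X^u$. Let $Y''\subset M_{d''}$ be defined by the conditions of
$\cS''$ and by $f(\infty)\in X_v$. By regularity, near $f'$ and $f''$ these
conditions are transverse and involve only the open cells. In particular,
$Y'$ and $Y''$ are smooth there.

\subsection{Lemma}\label{lem:match}
{\em For small $t>0$, there is a real point $(f'_t,f''_t)$ of
$Y'\times Y''$ satisfying
$$
\lambda(t)\,f'_t(\infty)\ =\ f''_t(0),
$$
at which no nonzero tangent vector of $Y'\times Y''$ satisfies the
linearization of this equation. As $t\to 0$, this point tends to
$(f',f'')$.}

\Proof
Let $U_w$ be the conjugate by $w$ of the unipotent radical opposite to $P$.
The map
$$
(U_w\cap B)\times(U_w\cap B^-)\ \longrightarrow\ X,\qquad
(a,b)\ \longmapsto\ ab\cdot w
$$
is a $T$-equivariant open immersion. Taking logarithms, we obtain a real
chart $E_+\times E_-$ on $X$, with $E_\pm$ vector spaces, in which
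$C_w=E_+\times 0$ and $C^w=0\times E_-$. In this chart,
$$
\lambda(t)(x,y)\ =\ \bigl(A(t)x,\ D(t)^{-1}y\bigr),
$$
where $A(t)$ and $D(t)$ are diagonal matrices whose diagonal entries are
positive powers of $t$.

Regularity of $f'$ says that $f'(\infty)\in C_w$ and that the
$E_-$-component $y$ of $f(\infty)$ is a system of local coordinates on $Y'$
centered at $f'$. Thus $f(\infty)=(\varphi(y),y)$ on $Y'$, with $\varphi$
analytic and real. Likewise $f(0)=(x,\psi(x))$ on $Y''$, where $x\in E_+$
is a system of local coordinates centered at $f''$. For $t\neq 0$ our
equation is equivalent to
$$
x-A(t)\varphi(y)\ =\ 0,\qquad y-D(t)\psi(x)\ =\ 0 .
$$
These equations are analytic at $t=0$, where they read $x=y=0$. The lemma
follows by the implicit function theorem.
\QED

Let $\cC\subset\PP^1\times\PP^1\times\mathbb{A}^1$ be the closure of
$\{(z,s,\epsilon)\mid s=\epsilon z\}$, a flat family of curves over
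$\mathbb{A}^1$. For $\epsilon\neq0$, the coordinate $s$ identifies the
fibre $\cC_\epsilon$ with $\PP^1$. The fibre $\cC_0$ is the union of a line
with coordinate $z$ and a line with coordinate $s$, and these meet where
$z=\infty$ and $s=0$. By Lemma~\ref{lem:match}, the maps $\lambda(t)f'_t$
and $f''_t$ together define a real map $F_0:\cC_0\to X$.

\subsection{Lemma}\label{lem:smooth}
{\em Fix a small $t>0$. For small $\epsilon>0$, the map $F_0$ deforms to a
real regular solution $F_\epsilon$ of $\cS_{t,\epsilon}(u,v,d'+d'')$.}

\Proof
The bundle $F_0^*TX$ is a quotient of a trivial bundle and
$H^1(\cC_0,\mathcal{O})=0$, so $H^1(\cC_0,F_0^*TX)=0$. Hence the scheme of
maps from fibres of $\cC$ to $X$ is smooth over $\mathbb{A}^1$ at $F_0$,
with relative tangent space $H^0(\cC_0,F_0^*TX)$ (\cite[II.1.7]{Ko}). This
space has dimension $\dim M_{d'+d''}$.

Setting $z$ equal to $0$ or to a point of $\cS'$ defines a section of
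$\cC$, as does setting $s$ equal to $\infty$ or to a point of $\cS''$.
Along these sections impose, respectively, $X^u$, the translates by
$\lambda(t)$ of the varieties of $\cS'$, $X_v$, and the varieties of
$\cS''$. Over $\epsilon\neq0$, these are the conditions
$\cS_{t,\epsilon}(u,v,d'+d'')$. The map $F_0$ satisfies them, with values
in the open cells, because $C^u$ is $T$-stable.

A section of $F_0^*TX$ is a pair of sections on the two lines which agree
at the node. So the kernel of the evaluation map from
$H^0(\cC_0,F_0^*TX)$ to the normal spaces of these conditions consists of
the tangent vectors of $Y'\times Y''$ which satisfy the linearized equation
of Lemma~\ref{lem:match}. This kernel is zero. The codimensions of the
conditions sum to
$$
\dim M_{d'}+\dim M_{d''}-\dim X\ =\ \dim M_{d'+d''},
$$
so evaluation is an isomorphism. The scheme of solutions is therefore
\'etale over $\mathbb{A}^1$ at the real point $F_0$. This gives a real
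solution $F_\epsilon$ for each small $\epsilon$, and it is regular as that
condition is open.
\QED

\subsection{Proof of Theorem~\ref{thm:product}:}
By associativity of the quantum product,
$$
N_u^{v,d}(\cS_{t,\epsilon})\ =\ \sum_{w}\ \sum_{d'+d''=d}
N_u^{w,d'}(\cS')\,N_w^{v,d''}(\cS'').
$$
By hypothesis, for each term there are at least that many pairs $(f',f'')$
as above. A pair determines its term, since $f'(\infty)\in C_w$. Thus for
each $(u,v,d)$ we may select $N_u^{v,d}(\cS_{t,\epsilon})$ distinct pairs,
and finitely many are selected in all.

Choose $t$ so small that Lemma~\ref{lem:match} applies to all of them, and
so that distinct pairs give distinct pairs $(f'_t,f''_t)$. Then the maps
$F_0$ are distinct. For small $\epsilon$, Lemma~\ref{lem:smooth} applies to
all of these, and the maps $F_\epsilon$ remain distinct.
\QED

\subsection{Corollary}\label{cor:main}
{\em A quantum Schubert problem in which all but at most two of the
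Schubert varieties are uniformly real is fully real. The cyclic order of
the marked points on $\RR\PP^1$ may be prescribed.}

\Proof
Place two of the conditions, including any which are not uniformly real, at
$0$ and $\infty$, as $X^u$ and $X_v$. The prescribed order assigns a sign
to each remaining point, and orders the points of each sign by absolute
value. List the remaining conditions compatibly with these two orders.
Place each at $1$ or $-1$ according to its sign, and adjoin them one at a
time using Theorem~\ref{thm:product}. We obtain a uniformly real
configuration with points in the prescribed order. Now apply
Lemma~\ref{lem:enough}.
\QED

\section{Special conditions in type $A$ give fully real problems}

Let $X$ be a manifold of partial flags
$F_{a_1}\subset\cdots\subset F_{a_r}\subset\CC^n$. For
$k\in\{a_1,\dots,a_r\}$ and a subspace $L$, consider the loci
$$
\{F_k\cap L\neq 0\},\ \ \dim L=n-k+1-c,
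\qquad
\{F_k+L\neq\CC^n\},\ \ \dim L=n-k-1+c .
$$
Up to translation, these are the {\em special} Schubert varieties of
codimension $c$. When $c=1$ they are the Schubert divisors.

\subsection{Theorem}\label{thm:A}
{\em On any flag manifold of type $A$, a quantum Schubert problem in which
all but at most two of the Schubert varieties are special is fully real,
with any prescribed cyclic order of the marked points.}

\Proof
Let $\Omega$ be special. The quantum Pieri formula of
Ciocan-Fontanine~\cite{CF} (see also~\cite{Bu}, and~\cite{Po} for complete
flags) writes $\sigma^u*[\Omega]$ as a sum of distinct terms $q^d\sigma^v$,
each with coefficient $1$. This holds for both kinds of special Schubert
variety, as passing to annihilators exchanges them.

Choose $g\in G(\RR)$ in the open set of Lemma~\ref{lem:general}. Each
instance of that lemma is real and has at most one solution. A solution is
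then fixed by complex conjugation, and it is regular. Thus $\Omega$ is
uniformly real, and Corollary~\ref{cor:main} applies.
\QED

\section{Divisors and invariant curves}

Let $G$ again be arbitrary. We recall some facts from~\cite{FW}. Every
irreducible $T$-stable curve in $X$ has the form
$$
C_{w,\alpha}\ =\ \overline{wU_{-\alpha}P/P},
$$
where $w$ is in the Weyl group, $\alpha$ is a positive root which is not a
root of the Levi subgroup of $P$, and $U_{-\alpha}$ is a root subgroup. This
{\em $T$-curve} is isomorphic to $\PP^1$ over $\RR$. It has two $T$-fixed
points, $wP$ and $ws_\alpha P$.

Each Schubert divisor $D_k$ is pulled back from $G/P_k$, for a maximal
parabolic subgroup $P_k\supset P$. If $\omega_k$ is the corresponding
fundamental weight, then
$$
D_k\cdot C_{w,\alpha}\ =\ \langle\omega_k,\alpha^\vee\rangle .
$$
When this is nonzero, $C_{w,\alpha}$ maps isomorphically onto its image in
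$G/P_k$.

\subsection{Essential curves}\label{sec:essential}
Suppose $d$, $X^u$, a divisor, and $X_v$ form a quantum Schubert problem.
Set
$$
Y\ :=\ \{f\in M_d\mid f(0)\in X^u\ \mbox{ and }\ f(\infty)\in X_v\}.
$$
By Kleiman's Theorem and the density of $B^-B$, this is empty or a curve.
Suppose it is a curve.

If $d=0$, then $Y=X^u\cap X_v$ with $\ell(v)=\ell(u)+1$. Thus $v=us_\alpha$
for a positive root $\alpha$, and $Y=C_{u,\alpha}$.

If $d\neq 0$, then $\CC^\times$ acts on $Y$ by rescaling $\PP^1$, with
finite stabilizers. So the connected components of $Y$ are orbits. Along
one of them, $f(0)$, $f(\infty)$, and $C=f(\PP^1)$ are constant. The
connected group $T$ preserves each component, so $C$ is a $T$-curve and
$f(0)$, $f(\infty)$ are $T$-fixed. Suppose $f:\PP^1\to C$ has degree $e$.
The maps $\PP^1\to C$ of degree $e$ with the same values at $0$ and
$\infty$ lie in $Y$, and they form a family of dimension at least $2e-1$.
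Hence $e=1$. It follows that $f$ is real if and only if $f(1)$ is real.

We call the $T$-curves arising in either case {\em essential}.

\subsection{Lemma}\label{lem:divisor}
{\em Let $D$ be a Schubert divisor. Suppose some real translate $g_0D$
meets every essential curve $C$ with $D\cdot C\geq2$ in exactly $D\cdot C$
distinct points, all real. Then $D$ is uniformly real.}

\Proof
There are finitely many $T$-curves, so the hypothesis holds for all real
$g$ near $g_0$. Choose such a $g$ in the open set of
Lemma~\ref{lem:general}, with $gD$ containing no $T$-curve. If
$D\cdot C\leq1$, then $gD\cap C$ is empty or a single point, which is real.
Thus $gD$ meets every essential curve only in real points. If $f$ solves an
instance of Lemma~\ref{lem:general}, then $f(1)$ is one of these points,
and $f$ is real by \S\ref{sec:essential}.
\QED

\subsection{Corollary}\label{cor:minuscule}
{\em If $\omega_k$ is minuscule, then $D_k$ is uniformly real.}

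\Proof
Here $\langle\omega_k,\alpha^\vee\rangle\leq1$ for every root $\alpha$.
\QED

\section{Conics in isotropic Grassmannians}

\subsection{Coordinates}\label{sec:coordinates}
Let $G$ be $Sp(2n)$, $SO(2n)$, or $SO(2n+1)$, acting on a vector space $V$.
Give $V$ a real basis $e_{\pm1},\dots,e_{\pm n}$, with a further vector
$e_0$ in the last case. The nonzero values of the bilinear form on this
basis are
$$
\langle e_l,e_{-l}\rangle=1,\qquad \langle e_{-l},e_l\rangle=\eta,
\qquad \langle e_0,e_0\rangle=1 \qquad (1\leq l\leq n),
$$
where $\eta=-1$ if $G$ is symplectic and $\eta=1$ otherwise. For $y\in V$,
put $y_a:=\langle e_a,y\rangle$. Then
\begin{equation}\label{eq:form}
\langle y,y'\rangle\ =\ y_0y'_0+\sum_{l=1}^n
\bigl(y_ly'_{-l}+\eta\,y_{-l}y'_l\bigr),
\end{equation}
where the first term is present only for $SO(2n+1)$. Let $e_{\pm l}$ have
weight $\pm\varepsilon_l$. The positive roots are
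$\varepsilon_p\pm\varepsilon_{p'}$ for $p<p'$, together with
$2\varepsilon_p$ for $Sp(2n)$ and $\varepsilon_p$ for $SO(2n+1)$.

The spin weights are minuscule. Every other fundamental weight is
$\omega_k=\varepsilon_1+\cdots+\varepsilon_k$, where $k\leq n$ if $G$ is
symplectic and $k\leq n-1$ if $G$ is orthogonal. For these, $G/P_k$ is the
variety of isotropic $k$-planes $F$. By Witt's Theorem, the real translates
of its Schubert divisor are the divisors
$$
D(K)\ :=\ \{F\mid \mbox{some nonzero $y\in K$ is orthogonal to $F$}\},
$$
for $K$ a real isotropic $k$-plane.

We have $\langle\omega_k,\alpha^\vee\rangle\leq2$ for every positive root
$\alpha$, with equality in two cases. In each we describe the image of
$C_{w,\alpha}$ in $G/P_k$. For a set $I\subset\{\pm1,\dots,\pm n\}$, write
$e_I$ for the vectors $e_c$ with $c\in I$.

If $\alpha=\varepsilon_p+\varepsilon_{p'}$ with $p<p'\leq k$, the image is
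parameterized by
\begin{equation}\label{eq:first}
F(t)\ =\ \Span(e_I,\ e_a+te_{-b},\ e_b+\kappa te_{-a}).
\end{equation}
Here $I$ has $k-2$ elements, the $k$ indices in $I\cup\{a,b\}$ have
distinct nonzero absolute values, and $\kappa=\pm1$. If $G$ is orthogonal,
isotropy forces $\kappa=-1$. We call this a conic {\em of the first kind}.

If $G=SO(2n+1)$ and $\alpha=\varepsilon_p$ with $p\leq k$, the image is
parameterized by
\begin{equation}\label{eq:second}
F(t)\ =\ \Span\bigl(e_I,\ e_i+te_0-\tfrac12t^2e_{-i}\bigr).
\end{equation}
Here $I$ has $k-1$ elements, $i>0$, and the $k$ indices in $I\cup\{i\}$
have distinct absolute values. We call this a conic
{\em of the second kind}.

For either kind, let $J$ be the set of $l\in\{1,\dots,n\}$ with neither $l$
nor $-l$ in $I$. Put $K_I:=\{y\in K\mid y_c=0\mbox{ for all }c\in I\}$.

\subsection{Lemma}\label{lem:conic}
{\em Let $K$ be a real isotropic $k$-plane on which any $k$ of the
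coordinates $y_{\pm1},\dots,y_{\pm n}$ are linearly independent. If the
quadratic form
$$
Q\ :=\ \kappa\,y_ay_{-a}-y_by_{-b}
$$
is indefinite on the real plane $K_I$, then $D(K)$ meets the
conic~(\ref{eq:first}) in exactly two points, both real.}

\Proof
Any two of $y_a,y_{-a},y_b,y_{-b}$ are independent on $K_I$. We have
$F(t)\in D(K)$ if and only if some nonzero $y\in K_I$ satisfies
$$
y_a+ty_{-b}\ =\ y_b+\kappa ty_{-a}\ =\ 0 .
$$
In particular $F(0)\notin D(K)$, so there are at most two points of
intersection.

The form $Q$ vanishes on two distinct real lines of $K_I$. Let $y$ span one
of them. If one of its four coordinates above were zero, then $Q(y)=0$
would force a second to be zero, which is impossible. So
$t=-y_a/y_{-b}$ is defined, and it solves both equations. The two lines
give different values of $t$, as $y_a$ and $y_{-b}$ are independent.
\QED

We obtain $K$ by evaluating polynomials at the points of $n$ orbits of an
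involution of $\RR\PP^1$. Scaling the values to make $K$ isotropic is a
device familiar from self-orthogonal Reed--Solomon codes. The involution
will have no real fixed points for symplectic groups, and two for
orthogonal groups.

\section{Symplectic flag manifolds}

\subsection{Theorem}\label{thm:C}
{\em On any flag manifold of $Sp(2n)$, a quantum Schubert problem in which
all but at most two of the Schubert varieties are divisors is fully real,
with any prescribed cyclic order of the marked points.}

\Proof
By Corollary~\ref{cor:main}, it suffices to show that each $D_k$ is
uniformly real. As $\omega_1$ is minuscule, suppose $2\leq k\leq n$. By
Lemma~\ref{lem:divisor}, we need one $K$ satisfying the hypotheses of
Lemma~\ref{lem:conic} for all conics of the first kind.

Choose $0<\theta_1<\cdots<\theta_n<\pi/2$ and put
$\theta_{-l}:=\theta_l+\pi/2$. These $2n$ angles are distinct modulo $\pi$.
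Let $H$ be the $k$-dimensional space of real forms of degree $k-1$ in
$\cos\theta$ and $\sin\theta$. For $h_1,h_2\in H$, set
$$
\Phi(\theta)\ :=\ h_1(\theta)\,h_2(\theta+\tfrac\pi2)-
h_1(\theta+\tfrac\pi2)\,h_2(\theta).
$$
This is a trigonometric polynomial with frequencies $2j$ for
$|j|\leq k-1$. Since $h(\theta+\pi)=(-1)^{k-1}h(\theta)$ for $h\in H$, we
have $\Phi(\theta+\pi/2)=(-1)^k\Phi(\theta)$. So only those $j$ congruent
to $k$ modulo $2$ occur.

The real trigonometric polynomials with these frequencies form a space $R$
of dimension $k-1$. Up to a nonvanishing factor, each is a polynomial of
degree at most $k-2$ in $\exp(4\theta\sqrt{-1})$. Hence any $k-1$ of the
evaluations at $\theta_1,\dots,\theta_n$ are independent on $R$, and any
$k$ satisfy a linear relation with no zero coefficient. A general linear
combination of these relations gives nonzero real numbers $c_1,\dots,c_n$
with $\sum_l c_l\Phi(\theta_l)=0$ for all $\Phi\in R$.

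Let $K$ consist of the vectors $y$ with
$$
y_l=c_l\,h(\theta_l),\qquad y_{-l}=h(\theta_{-l})\qquad(1\leq l\leq n),
$$
for $h\in H$. By~(\ref{eq:form}), $K$ is isotropic. A nonzero $h\in H$ has
at most $k-1$ zeros modulo $\pi$, so $K$ has dimension $k$ and any $k$
coordinates are independent on it.

Consider a conic~(\ref{eq:first}). The real plane $K_I$ corresponds to the
forms
$$
h\ =\ \rho\,\sin(\theta-\phi)\prod_{c\in I}\sin(\theta-\theta_c),
\qquad \rho,\phi\in\RR .
$$
On this plane $y_ly_{-l}=A_l\,\rho^2\sin2(\theta_l-\phi)$, where $A_l$ does
not depend on $\rho$ or $\phi$. Thus $Q$ changes sign when $\phi$ is
replaced by $\phi+\pi/2$. It is not identically zero, as the four linear
forms $y_{\pm a},y_{\pm b}$ are pairwise independent. Therefore $Q$ is
indefinite.
\QED

\subsection{Example}
The Lagrangian Grassmannian of $\CC^4$ is a quadric threefold. Its divisor
class $\sigma$ has quantum powers $\sigma^3=2[\mathrm{pt}]+2q$ and
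$\sigma^4=4q\sigma$. So $2^{2d+1}$ maps of degree $d$ send $3d+3$ given
points into general Schubert divisors, and all of them can be real.

\section{Orthogonal flag manifolds}

\subsection{Theorem}\label{thm:BD}
{\em On any flag manifold of a split group $SO(2n)$ or $SO(2n+1)$, a
quantum Schubert problem in which all but at most two of the Schubert
varieties are divisors is fully real, with any prescribed cyclic order of
the marked points.}
\medskip

The divisor we construct does not meet every conic of the second kind in
real points. We must first see which of them are needed.

\subsection{Lemma}\label{lem:short}
{\em Let $G=SO(2n+1)$ and $k\leq n-1$. If the conic~(\ref{eq:second}) is
the image of an essential curve, then $i$ is the largest element of $J$.}

\Proof
Let $C=C_{w,\alpha}$ be that curve, with $\alpha=\varepsilon_p$ and
$p\leq k$.

Suppose $C$ arises from a component of the curve $Y$ of
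\S\ref{sec:essential} with $d\neq0$. Since $s_\alpha$ fixes the positive
root $\varepsilon_n$, the connected group $U=wU_{\varepsilon_n}w^{-1}$
fixes both $T$-fixed points of $C$. So for $f$ in that component, the
$U$-orbit of $f$ lies in $Y$, and hence in the same component. Thus $U$
preserves $C$. Let $e_c$ be the basis vector of weight $w\varepsilon_n$.
Then $U$ fixes $e_I$ and $e_{\pm i}$, and adds multiples of $e_c$ to $e_0$.
This moves $F(1)$ out of $\Span(e_I,e_{\pm i},e_0)$, which contains every
plane of the conic. This is a contradiction.

Therefore $d=0$, and we may take $w=u$ with $\ell(us_\alpha)=\ell(u)+1$.
Then $u\alpha$ is positive, so $u\varepsilon_p=\varepsilon_i$. The positive
roots made negative by $s_\alpha$ are $\varepsilon_p$ and the
$\varepsilon_p\pm\varepsilon_{p'}$ with $p'>p$, and
$\ell(us_\alpha)-\ell(u)$ is the sum of the signs of their images under
$u$. Write $u\varepsilon_{p'}=\pm\varepsilon_{j(p')}$. The signs of
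$\varepsilon_i+\varepsilon_j$ and $\varepsilon_i-\varepsilon_j$ sum to $2$
if $j>i$, and to $0$ if $j<i$. Hence
$$
1\ =\ \ell(us_\alpha)-\ell(u)\ =\ 1+2\,\#\{p'>p\mid j(p')>i\}.
$$
The lemma follows, as $J=\{i\}\cup\{j(p')\mid p'>k\}$.
\QED

\subsection{Proof of Theorem~\ref{thm:BD}:}
Again we show each $D_k$ is uniformly real. By
Corollary~\ref{cor:minuscule}, we may suppose
$\omega_k=\varepsilon_1+\cdots+\varepsilon_k$ with $1\leq k\leq n-1$.

For real numbers $r_1<\cdots<r_n$, a set $J\subset\{1,\dots,n\}$, and
$l\in J$, put
$$
\gamma_l^J\ :=\ \prod_{j\in J,\ j\neq l}(r_l-r_j)^{-1}.
$$
Write $\gamma_l$ when $J=\{1,\dots,n\}$. By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
\sum_{l=1}^n\gamma_l\,\Psi(r_l)\ =\ 0
\qquad\mbox{for every polynomial $\Psi$ of degree at most $n-2$.}
\end{equation}

Suppose $J$ contains three distinct elements $l,j,j'$. Then
$\gamma_l^J+\gamma_j^J$ is a nonzero rational function of $r_1,\dots,r_n$,
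since only its first term has a pole along $r_l=r_{j'}$. Choose
$r_1,\dots,r_n$ so that none of these sums vanish. Adding one constant to
every $r_l$ leaves each $\gamma_l^J$ unchanged. Adding a large one, we
arrange that $r_1>0$ and
\begin{equation}\label{eq:positive}
(\gamma_l^J+\gamma_j^J)\,(\gamma_l^Jr_l+\gamma_j^Jr_j)\ >\ 0
\qquad\mbox{whenever $\#J\geq3$ and $l\neq j$ lie in $J$.}
\end{equation}

Set $z_{\pm l}:=\pm\sqrt{r_l}$. Let $K$ consist of the vectors $y$ with
$$
y_l=(-1)^{k-1}\gamma_l\,h(z_l),\qquad y_{-l}=h(-z_l)\qquad(1\leq l\leq n),
$$
and with $y_0=0$ for $SO(2n+1)$, where $h$ is a polynomial of degree at
most $k-1$. As the $2n$ numbers $z_{\pm l}$ are distinct, $K$ has dimension
$k$ and any $k$ of the coordinates $y_{\pm l}$ are independent on it. For
two such polynomials, $h_1(z)h_2(-z)+h_1(-z)h_2(z)$ is a polynomial in
$z^2$ of degree at most $k-1\leq n-2$. So $K$ is isotropic,
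by~(\ref{eq:form}) and~(\ref{eq:lagrange}).

For a conic of either kind, $K_I$ corresponds to the polynomials
$h=\mu(z)\prod_{c\in I}(z-z_c)$. We have
$(z_l-z_c)(-z_l-z_c)=-(r_l-r_{|c|})$. Thus on $K_I$, for $l\in J$,
\begin{equation}\label{eq:products}
y_l\,y_{-l}\ =\ (-1)^{k-1+\#I}\,\gamma_l^J\,\mu(z_l)\,\mu(-z_l).
\end{equation}

For a conic of the first kind, $\#I=k-2$ and $\#J=n-k+2\geq3$. Write
$\mu=\mu_0+\mu_1z$, and let $l=|a|$ and $j=|b|$. Since $\kappa=-1$,
equation~(\ref{eq:products}) gives
$$
Q\ =\ (\gamma_l^J+\gamma_j^J)\,\mu_0^2-
(\gamma_l^Jr_l+\gamma_j^Jr_j)\,\mu_1^2 .
$$
This is indefinite by~(\ref{eq:positive}). By Lemma~\ref{lem:conic}, $D(K)$
meets the conic in two distinct real points.

For a conic of the second kind, $\#I=k-1$, and $K_I$ is the line spanned by
the vector $y$ with $\mu=1$. Then $F(t)\in D(K)$ exactly when
$y_i-\frac12t^2y_{-i}=0$. If this conic is the image of an essential curve,
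then $i$ is the largest element of $J$, by Lemma~\ref{lem:short}. Hence
$y_iy_{-i}=\gamma_i^J>0$, and there are two distinct real roots $t$.

Lemma~\ref{lem:divisor} now shows that $D_k$ is uniformly real, and
Corollary~\ref{cor:main} completes the proof.
\QED

\end{document}
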